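\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\Sigma_{\mathrm{reg}}}
\newcommand{\sing}{\Sigma_{\mathrm{sing}}}
\newcommand{\rb}{\partial^{*}M}

\begin{document}
\title{Boundary terms in Lovelock gravity for regions of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Lovelock action is known to admit a Dirichlet variational principle when the boundary consists of smooth pieces of fixed causal type. It is shown here that neither smoothness nor any condition on the causal type is needed. For every relatively compact region of finite perimeter, in any dimension and signature, there is a local boundary term which makes the action stationary on solutions when only the induced metric is held fixed. The term is normalized by a reference metric with the same induced metric. The result covers all Lipschitz domains and all relatively compact causal diamonds, whatever their caustics. For a piecewise smooth boundary the term is evaluated explicitly. Each face carries a dimensionally continued Chern-Simons form which is regular at null points, each joint carries a one-dimensional integral, and corners of codimension three or more carry nothing.

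\section{Introduction}

The variation of the Lovelock action [1] over a bounded region contains a surface integral which does not vanish when the induced metric is fixed. In Einstein gravity it is cancelled by the term of York and of Gibbons and Hawking [2]. The corresponding Lovelock terms were found by Myers and by Teitelboim and Zanelli [3], and were related to the Gauss-Bonnet-Chern formula by M\"uller-Hoissen [4]. Verwimp [5] wrote them as dimensionally continued Chern-Simons forms and verified the cancellation at every order. These works assume a smooth boundary with a unit normal.

This assumption has since been weakened in several ways. In Einstein gravity, joint terms were found by Hayward [6], null faces and their joints were treated in [7], and smooth hypersurfaces of unrestricted causal type in [8]. In Lovelock gravity, Gravanis and Willison [9] described intersecting hypersurfaces by interpolating between connections. Cano [10] obtained the terms at joints between spacelike and timelike faces, and argued for their extension to joints with null faces. Chakraborty and Parattu [11] derived a term for a smooth null face, for variations which preserve a null foliation. Null shells are treated distributionally in [12]. In geometry, the same functionals are the Lipschitz-Killing curvatures. Bernig [13] computed their variation for subanalytic sets in Riemannian signature. Bernig, Faifman and Solanes [14] defined them, as distributions, for generic smooth boundaries of changing signature.

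All these constructions use some curvature of the boundary: a second fundamental form, a set of angles, or a normal cycle. The regions singled out by the causal structure are in general less regular. The boundary of the future of a set is only a Lipschitz hypersurface [15].

We show that no curvature of the boundary is needed. The Dirichlet principle holds on every relatively compact set of finite perimeter, which is the standard general class of sets on which Stokes' theorem holds with a boundary of finite area. To our knowledge this is new even for Einstein gravity. We use the familiar idea that a boundary term exists when the symplectic flux through the boundary vanishes [16]. The new ingredient is a dichotomy: at each boundary point, either the boundary is smooth, or the Dirichlet condition leaves at most one component of the metric free. The dichotomy makes the flux vanish almost everywhere, and it also shows that the action is single valued.

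Section 2 formulates the problem for Einstein gravity. In section 3 we compute the Chern-Simons form on a smooth hypersurface of arbitrary causal type. Section 4 proves the dichotomy. In section 5 we state and prove the result for the Lovelock action, and evaluate the boundary term on faces and joints.

\section{Boundary terms in Einstein gravity}

Let $N$ be an oriented smooth manifold of dimension $D\geq3$. A metric is a smooth nondegenerate symmetric tensor on $N$, of any signature. With $k=\delta g$ one has
\[
\delta(R\,\vol)=\left\{-G^{\mu\nu}k_{\mu\nu}+\nabla_\mu\left(\nabla_\nu k^{\mu\nu}-\nabla^\mu k^\nu{}_\nu\right)\right\}\vol .\tag{2.1}
\]
On a smooth non-null boundary with fixed induced metric, the divergence is cancelled by the variation of $2\int K\,dS$. Three examples show how this prescription fails for other boundaries.

(a) Take the disc $t^2+x^2\leq1$ in the Minkowski plane, times a flat torus. In terms of the polar angle $\phi$, the form $K\,dS$ is proportional to $d\phi/\cos2\phi$. It is not integrable across the null points.

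(b) Take a bounded union of disjoint balls of radii $1/i$, $i=1,2,\dots$, in Euclidean three-space. The area is finite, but $\int K\,dS=8\pi\sum_i 1/i$ diverges.

(c) Let $x^\pm$ be null coordinates on the Minkowski plane. Let $f$ be continuous and strictly increasing, with $f(0)=0$, $f(1)=1$ and $f'=0$ almost everywhere. Take
\[
M=\{0<x^+<1,\ 0<x^-<1-f(x^+)\}\times T^{D-2}.\tag{2.2}
\]
The hypersurface $x^-=1-f(x^+)$ is Lipschitz and nowhere smooth. Its tangent plane is almost everywhere $\ker dx^+$ or $\ker dx^-$, so it is null almost everywhere, although it contains no null segment. It has no decomposition into faces and joints.

From now on $M\subset N$ is a relatively compact set of finite perimeter. This means that its characteristic function has bounded variation in every relatively compact chart. We use the following standard facts [17], in which ``almost everywhere'' refers to the $(D-1)$-dimensional Hausdorff measure of any auxiliary Riemannian metric.

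\medskip
(F1) The reduced boundary $\rb$ has finite measure, and has an oriented tangent hyperplane $T_x$ at almost every point. For every smooth $(D-1)$-form $\alpha$ one has $\int_M d\alpha=\int_{\rb}\alpha$, where $\alpha$ is restricted to $T_x$.

(F2) Up to a null set, $\rb$ is covered by countably many $C^1$ hypersurfaces, whose tangent planes agree with $T_x$ almost everywhere. In particular, if $f$ is smooth, then $df|_{T_x}=0$ at almost every point of $\rb\cap\{f=0\}$.
\medskip

Lipschitz domains have locally finite perimeter, and this property is preserved by finite unions, intersections and differences. By [15], every relatively compact set $I^+(S_1)\cap I^-(S_2)$ in a space-time is therefore admitted, as are the three examples. We write $\Sigma$ for the closure of $\rb$. It is compact, and it is the support of the area measure on $\rb$.

Let $\cA$ be the space of smooth symmetric tensors $k$ on $N$ whose restriction to $T_x$ vanishes for almost every $x\in\rb$. These are the Dirichlet variations. If $T_x=\ker n$, the condition says that
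\[
k=n\otimes w+w\otimes n\tag{2.3}
\]
at $x$, for some covector $w$. Equivalently, $n$ is a factor of the quadratic form $k$. The space $\cA$ is closed under multiplication by smooth functions and under locally uniform limits of smooth tensors to smooth tensors.

A \emph{Dirichlet path} is a continuous, piecewise smooth family of metrics $g_t$, $0\leq t\leq1$, with $g_t-g_0\in\cA$. The endpoints of all such paths starting at $g_0$ form the \emph{Dirichlet class} of $g_0$. Nothing is assumed about the induced metric $h$, which may be degenerate on an arbitrary subset.

By (2.1), a boundary term $B_1$ that cancels the divergence for all Dirichlet variations must satisfy
\[
B_1[g_1]-B_1[g_0]=-\int_0^1dt\int_{\rb}\left(\nabla_\nu k^{\mu\nu}-\nabla^\mu k^\nu{}_\nu\right)dS_\mu ,\qquad k=\dot g_t ,\tag{2.4}
\]
where all quantities on the right are computed with $g_t$. The right-hand side is finite for every $M$. A boundary term therefore exists exactly when this integral is independent of the path, and it is then unique up to a constant on each Dirichlet class. We shall prove this independence for all Lovelock terms at once.

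\section{Chern-Simons forms on a hypersurface of arbitrary causal type}

We use the algebra of double forms [18]. A double form of type $(a,b)$ is a section of $\Lambda^aT^*N\otimes\Lambda^bT^*N$, and products are taken in each factor separately. A covector $w$ gives the two elements $w=w\otimes1$ and $\tilde w=1\otimes w$. Forms of type $(a,a)$ and $(b,b)$ commute. Transposition of the two factors is an algebra automorphism which fixes the forms of top type. It also fixes symmetric tensors, viewed as forms of type $(1,1)$.

Let $\theta^A$ be an orthonormal coframe, with connection forms $\omega_{AB}$ and curvature forms $\Omega_{AB}$. Put
\[
g=\theta_A\otimes\theta^A,\qquad \Omega=\Omega_{AB}\otimes\theta^A\wedge\theta^B,\qquad g^{(m)}=g^m/m!,\tag{3.1}
\]
with $g^{(m)}=0$ for $m<0$. The form $\Omega$ is fixed by transposition. The exterior covariant derivatives on the two factors are $\cD=dx^\mu\nabla_\mu$ and $\tilde\cD=\widetilde{dx}{}^\mu\nabla_\mu$, and $\cD g=\cD\Omega=0$.

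For $A$ of type $(a,D)$, define the $a$-form $[A]$ by $A=\mathrm{sgn}(\det g)\,[A]\otimes\vol$. Then $[\cD A]=d[A]$. The Lovelock Lagrangian of order $p$ is
\[
L_p=[\Omega^pg^{(D-2p)}]=2^{-p}\,\delta^{\mu_1\cdots\mu_{2p}}_{\nu_1\cdots\nu_{2p}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2p-1}\nu_{2p}}{}_{\mu_{2p-1}\mu_{2p}}\,\vol .\tag{3.2}
\]

For $\delta g=k$, choose $\delta\theta^A=\frac12k^A{}_B\theta^B$. Then $\delta\omega_{AB}=\frac12(\nabla_Bk_{A\mu}-\nabla_Ak_{B\mu})dx^\mu$, so that
\[
\delta\omega_{AB}\otimes\theta^A\wedge\theta^B=-\tilde\cD k,\qquad
\delta\Omega=-\cD\tilde\cD k+\Omega_{AB}\otimes k^A{}_C\,\theta^C\wedge\theta^B .\tag{3.3}
\]
Varying the coframe and the connection in $L_p$ gives
\[
\delta L_p=E_p(g;k)+d\beta_p(g;k),\tag{3.4}
\]
\[
E_p(g;k)=\tfrac12[k\,\Omega^pg^{(D-2p-1)}],\qquad \beta_p(g;k)=-p\,[\tilde\cD k\;\Omega^{p-1}g^{(D-2p)}].\tag{3.5}
\]
Here $\beta_0=0$, and the case $p=1$ is (2.1).

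We also need the antisymmetric part of the second variation. Let $\delta_l$ denote the derivative with respect to $g$ in the direction $l$. Then
\[
\delta_lE_p(g;k)-\delta_kE_p(g;l)=d\,j_p(g;k,l),\tag{3.6}
\]
\[
j_p(g;k,l)=\tfrac p2\,[(k\,\tilde\cD l-l\,\tilde\cD k)\,\Omega^{p-1}g^{(D-2p-1)}].\tag{3.7}
\]
This is the Lovelock version of the Burnett-Wald current [16]. To verify (3.6), put $Y=\Omega^{p-1}g^{(D-2p-1)}$. By (3.3), the only term of $\delta_lE_p(g;k)$ that contains derivatives of $k$ or $l$ is
\[
-\tfrac p2[k\,\cD\tilde\cD l\;Y]=\tfrac p2\,d[k\,\tilde\cD l\;Y]-\tfrac p2[\cD k\,\tilde\cD l\;Y].
\]
Transposition shows that the last term is symmetric in $k$ and $l$. The two sides of (3.6) therefore differ by a bilinear expression without derivatives of $k$ or $l$. For compactly supported $k$ and $l$ its integral vanishes, because the second derivatives of the action commute. Hence it vanishes pointwise.

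Now let $F=\{r=0\}$ be a smooth hypersurface, and put
\[
n=dr,\qquad s=g^{-1}(n,n),\qquad S=(\nabla n)|_{TF}.
\]
The tensor $S$ is symmetric, and $s$ may vanish anywhere. A hat denotes restriction to $TF$ in both factors, so that $\hat g=h$ and $\widehat{\cD\tilde n}=S$. If the first factor of a double form is pulled back to $F$, its product with $\tilde n$ depends only on its hatted part. For a double form $Y$ on $F$ of type $(D-1,D-1)$ we can therefore define the $(D-1)$-form
\[
\langle Y\rangle=[\tilde n\,Y]\big|_F .
\]

Let $k$ have the form (2.3) along $F$. For tangent vectors $X,X',Z$ one has
\[
(\nabla_{X'}k)(X,Z)=S(X',X)\,w(Z)+S(X',Z)\,w(X).
\]
Since $S$ is symmetric, it follows that
\[
\widehat{\tilde\cD k}=S\tilde w=\widehat{\cD(\tilde n\tilde w)} .\tag{3.8}
\]

The first consequence of (3.8) concerns the current. Let also $l=n\otimes v+v\otimes n$ along $F$. With the first factor pulled back to $F$ we have $k=w\tilde n$ and $l=v\tilde n$. Therefore
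\[
j_p(g;k,l)\big|_F=\tfrac p2\big\langle(wS\tilde v-vS\tilde w)\,\hat\Omega^{p-1}h^{(D-2p-1)}\big\rangle=0,\tag{3.9}
\]
because transposition on $F$ exchanges the two terms and fixes a form of top type.

The second consequence is that, with the first factor pulled back to $F$,
\[
\tilde\cD k=\cD(\tilde n\tilde w)+2\tilde n\,c\tag{3.10}
\]
for a unique form $c$ of type $(1,1)$ on $F$. Evaluate (3.10) on $(X;V,Z)$, with $X,Z$ tangent and $V$ arbitrary, and use $n\wedge w=k-2w\otimes n$. This gives
\[
n(V)\,c(X,Z)=w(V)\,S(X,Z)-g\big(V,\delta\Gamma(X,Z)\big).\tag{3.11}
\]
In particular $c$ is symmetric. Taking $V=n^\sharp$, and writing $n\cdot w=g^{-1}(n,w)$, we obtain the first of the relations
\[
\delta S+(n\cdot w)S=s\,c,\qquad \delta\hat\Omega=-2Sc .\tag{3.12}
\]
For the second, apply $\cD$ to (3.10) and restrict to $TF$. Since $\cD^2\tilde n=\Omega_{BA}n^A\otimes\theta^B$, one finds
\[
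\widehat{\cD\tilde\cD k}=\big(n^A\Omega_{AB}\otimes w\wedge\theta^B\big)^{\wedge}+2Sc .
\]
The curvature term cancels the last term of (3.3), because $k^A{}_C\theta^C=n^Aw$ on $TF$.

We next integrate these relations along a path $g_t$ with fixed $h$, taking $k=\dot g_t$. Define $\rho_t$ by $\vol_{g_0}=\rho_t\vol_{g_t}$. Since $\frac12\mathrm{tr}\,k=n\cdot w$ and $\dot s=-2(n\cdot w)s$, we have
\[
\dot\rho=-(n\cdot w)\rho,\qquad s_t=\rho_t^2s_0,\qquad\langle\,\cdot\,\rangle_t=\rho_t\langle\,\cdot\,\rangle_0 .\tag{3.13}
\]
Choose a vector field $V_0$ along $F$ with $n(V_0)=1$, and solve the linear equation $\dot V=-n(V)\,w^\sharp$. Differentiation with respect to $t$, using (2.3), shows that $n(V_t)=\rho_t$ and that
\[
g_t(V_t,X)=g_0(V_0,X)\quad(X\in TF),\qquad g_t(V_t,V_t)=g_0(V_0,V_0),\qquad n(V_t)>0 .\tag{3.14}
\]
These are the matching conditions for riggings of Mars and Senovilla [19]. They determine $V_t$ from $g_t$, $g_0$ and $V_0$ alone. Indeed, two solutions $V,V'$ satisfy $V-V'=\mu\,n^\sharp$ by the first condition. The second then gives $\mu\,n(V+V')=0$, and the third gives $\mu=0$.

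For tangent vector fields $X,Z$ define
\[
C_t(X,Z)=g_0(V_0,\nabla^0_XZ)-g_t(V_t,\nabla^t_XZ).\tag{3.15}
\]
This depends only on the first jets of $g_0$ and $g_t$, and not on the path between them. Using $n(\nabla_XZ)=-S(X,Z)$ and (3.11), we find
\[
\dot C=w(V)S-g(V,\dot\Gamma)=\rho\,c .\tag{3.16}
\]
Thus $C$ is a symmetric tensor on $F$, independent of $V_0$. The relations (3.12) now integrate to
\[
S_t/\rho_t=S_0+s_0C_t,\qquad \hat\Omega_t=\hat\Omega_0-2S_0C_t-s_0C_t^2 .\tag{3.17}
\]

For $p\geq1$, insert (3.10) into (3.5) and use (3.13) and (3.16):
\[
-\beta_p(g_t;\dot g_t)\big|_F=p\,d[\tilde n\tilde w\,\Omega^{p-1}g^{(D-2p)}]+2p\,\big\langle\dot C\,\hat\Omega_t^{p-1}h^{(D-2p)}\big\rangle_0 .
\]
By (3.17), $\hat\Omega_t$ is a polynomial in the commuting variable $C_t$ with coefficients independent of $t$. The last term is therefore a total derivative:
\[
-\beta_p(g_t;\dot g_t)\big|_F=\frac{d}{dt}Q_p(g_t,g_0)+p\,d[\tilde n\tilde w\,\Omega^{p-1}g^{(D-2p)}],\tag{3.18}
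\]
\[
Q_p(g,g_0)=2p\int_0^1d\tau\,\big\langle C\,(\hat\Omega_0-2\tau S_0C-\tau^2s_0C^2)^{p-1}h^{(D-2p)}\big\rangle_0 .\tag{3.19}
\]
Neither $Q_p$ nor $\tilde n\tilde w$ changes when $n$ is rescaled, so both are defined globally on $F$.

The form $Q_p$ is a dimensionally continued transgression between two connections, of the kind used in [9, 20]. By (3.17), the factor in round brackets in (3.19) equals $(1-\tau)\hat\Omega_0+\tau\hat\Omega+\tau(1-\tau)s_0C^2$. The integral is thus a sum of beta functions:
\[
Q_p=\sum_{a+b+m=p-1}\frac{2\,p!\,(a+m)!\,(b+m)!}{a!\,b!\,m!\,(p+m)!}\;s_0^m\,\big\langle C^{2m+1}\hat\Omega_0^a\,\hat\Omega^b\,h^{(D-2p)}\big\rangle_0 .\tag{3.20}
\]
No inverse of $h$ or of $s$ occurs. At null points only the terms with $m=0$ remain, each with coefficient $2$.

At non-null points we can normalize the outward conormal by $s_0=\epsilon=\pm1$. Then $S_0=K_0$ and $S/\rho=K$ are the extrinsic curvatures, and $C=\epsilon(K-K_0)$. Moreover $\langle\,\cdot\,\rangle_0=\epsilon[\,\cdot\,]_h$, where $[\,\cdot\,]_h$ is the bracket of the metric $h$. The Gauss equation $\hat\Omega_0=\Omega_h-\epsilon K_0^2$ gives
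\[
Q_p=\mathcal M_p(K)-\mathcal M_p(K_0),\qquad \mathcal M_p(K)=2p\int_0^1d\tau\,\big[K(\Omega_h-\epsilon\tau^2K^2)^{p-1}h^{(D-2p)}\big]_h .\tag{3.21}
\]
Here $\mathcal M_p$ is the boundary form of [3--5]. The poles of $\mathcal M_p$ at null points thus cancel in the difference, which is the background subtraction of Gibbons and Hawking [2].

\section{Dirichlet variations on a boundary of finite perimeter}

Let $\reg$ be the set of points of $\Sigma$ near which $M$ coincides, up to a null set, with a half-space $\{r\leq0\}$ of a smooth chart. It is a smooth hypersurface, relatively open in $\Sigma$. Its complement $\sing$ is compact and may be all of $\Sigma$. Put $\cA_x=\{k(x):k\in\cA\}$.

\medskip
\noindent\textbf{Lemma 1.} \emph{If $x\in\sing$, then $\dim\cA_x\leq1$.}

\medskip
\noindent\emph{Proof.} Suppose that $k,l\in\cA$ are linearly independent at $x_0\in\Sigma$. We show that $x_0\in\reg$. The conormal $n$ is a common factor of $k$ and $l$ almost everywhere on $\rb$, hence on a dense subset of $\Sigma$. Since projective space is compact, $k$ and $l$ also have a common factor at $x_0$.

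We first recover the common factor smoothly from $k$ and $l$. Choose a vector field $\xi$ with $k(\xi,\xi)\neq0$ near $x_0$, and put
\[
m=l(\xi,\xi)\,k-k(\xi,\xi)\,l .
\]
Then $m(\xi,\xi)=0$ and $m(x_0)\neq0$. At any nearby point where $k$ and $l$ have a common factor $n$, we have $n(\xi)\neq0$. At such a point $m=n\otimes w+w\otimes n$ with $w(\xi)=0$, and so $m(\xi,\cdot)=n(\xi)w$. This is nonzero at $x_0$, so we can choose a vector field $\eta$ with $m(\xi,\eta)\neq0$ at $x_0$. Define the smooth one-form
\[
\alpha=2\,m(\xi,\eta)\,m(\eta,\cdot)-m(\eta,\eta)\,m(\xi,\cdot).\tag{4.1}
\]
Wherever $n$ is a common factor, substitution gives
\[
\alpha=2\,n(\xi)\,w(\eta)^2\,n .
\]
Hence $\alpha\neq0$ on a neighbourhood $U$ of $x_0$, and $T_x=\ker\alpha$ almost everywhere on $\rb\cap U$.

Choose smooth vector fields $X_1,\dots,X_{D-1}$ with compact support in $U$, annihilated by $\alpha$ and independent at $x_0$. Let $\Phi_i^y$ be their flows. For any compactly supported $D$-form $\psi$, (F1) gives
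\[
\frac{d}{dy}\int_M(\Phi_i^y)^*\psi=\int_{\rb}\iota_{X_i}(\Phi_i^y)^*\psi=0,\tag{4.2}
\]
because $X_i\in T_x$ almost everywhere. The flows thus preserve $M$ up to null sets. They therefore preserve exactly the set $M^1$ of points at which $M$ has density one, and $M^1$ differs from $M$ by a null set.

Let $\gamma$ be a curve with $\gamma(0)=x_0$, transverse to $\ker\alpha$. The map
\[
(y_1,\dots,y_{D-1},z)\mapsto\Phi_1^{y_1}\circ\cdots\circ\Phi_{D-1}^{y_{D-1}}(\gamma(z))
\]
defines smooth coordinates near $x_0$. In these coordinates the characteristic function of $M^1$ depends only on $z$. It has bounded variation and takes only the values $0$ and $1$. It is therefore almost everywhere equal to a step function with finitely many jumps. Since $x_0\in\Sigma$, there is a jump at $z=0$. Near $x_0$ the set $M$ is then $\{z\leq0\}$ or $\{z\geq0\}$, up to a null set. $\square$

\medskip
The value one does occur. In example (c), every function times $dx^+\otimes dx^-+dx^-\otimes dx^+$ belongs to $\cA$. The same happens at an ordinary joint, where the free component measures the angle.

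\medskip
\noindent\textbf{Lemma 2.} \emph{For every metric $g$ and all $k,l\in\cA$, the restriction of $j_p(g;k,l)$ to $T_x$ vanishes for almost every $x\in\rb$.}

\medskip
\noindent\emph{Proof.} On $\reg$ this is (3.9). At points where $k=l=0$ it is clear from (3.7). By antisymmetry, it remains to treat the points of $\sing$ where $k\neq0$. These are covered by countably many open sets, on each of which some coordinate component $k_{\mu\nu}$ has no zero.

On such a set put $f=l_{\mu\nu}/k_{\mu\nu}$ and $m=l-fk$. By Lemma 1, the smooth tensor $m$ vanishes on $\sing$. By (F2), at almost every $x\in\rb\cap\sing$ in this set we have $\nabla_Xm=0$ for all $X\in T_x$. At such a point
\[
k\,\tilde\cD l-l\,\tilde\cD k=k\,(\tilde\cD f)\,k+k\,\tilde\cD m .\tag{4.3}
\]
Restrict the first factor to $T_x=\ker n$, so that $k=w\tilde n$. The first term on the right contains $\tilde n$ twice and vanishes. Because of the factor $\tilde n$, the second term depends only on the restriction of $\tilde\cD m$ to $T_x$ in both factors. This restriction involves only derivatives of $m$ along $T_x$, so it vanishes too. $\square$

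\section{Lovelock action with boundary terms}

Fix a reference metric $g_0$. For $g$ in its Dirichlet class, choose a Dirichlet path from $g_0$ to $g_1=g$, and put
\[
B_p[g]=-\int_0^1dt\int_{\rb}\beta_p(g_t;\dot g_t).\tag{5.1}
\]
With constants $a_p$, the action is
\[
\bar I_L=\sum_{0\leq p\leq D/2}a_p\bar I_p,\qquad \bar I_p[g]=\int_ML_p(g)+B_p[g].\tag{5.2}
\]

\medskip
\noindent\textbf{Theorem.} \emph{Let $M$ be any relatively compact set of finite perimeter, and $g_0$ any metric.}

\emph{(i) $B_p[g]$ is finite and does not depend on the Dirichlet path.}

\emph{(ii) For every variation with $\delta g\in\cA$,}
\[
\delta\bar I_p=\int_ME_p(g;\delta g).\tag{5.3}
\]
\emph{Up to an additive constant, $B_p$ is the only functional on the Dirichlet class with this property. If $M$ is open, the stationary points of $\bar I_L$ are exactly the metrics of the class that solve the Lovelock equations in $M$.}

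\emph{(iii) $B_p[g]$ is local: it depends only on the second jets of $g$ and $g_0$ on $\Sigma$, and is given by (5.6) below.}

\medskip
\noindent\emph{Proof.} The term $B_0$ is zero, so let $p\geq1$. The integrand of (5.1) is the restriction of a smooth form to a set of finite measure, so $B_p$ is finite.

We begin with an observation on an arbitrary Dirichlet path $g_t$. At $x\in\sing$, Lemma 1 shows that the values $g_t(x)$ lie on one affine line. They form a connected set, hence a segment, and every element of this segment is nondegenerate. By compactness there is a neighbourhood $U$ of $\sing$ on which
\[
(1-\tau)g_t+\tau g_{t'}\ \text{ is nondegenerate for all }\ t,t',\tau\in[0,1].\tag{5.4}
\]
Let $\varphi$ be a smooth function with compact support in $U$, with $0\leq\varphi\leq1$, and equal to $1$ near $\sing$.

To prove (i) it suffices to show that (5.1) vanishes for a closed path, $g_1=g_0$. By (5.4),
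\[
g_{\tau,t}=g_t-\tau\varphi\,(g_t-g_0),\qquad0\leq\tau\leq1,
\]
is a family of closed Dirichlet paths based at $g_0$. Let $W(\tau)$ be the value of (5.1) on the path with parameter $\tau$. By (3.4) and (F1),
\[
W(\tau)=\int_0^1dt\int_ME_p(g_{\tau,t};\partial_tg_{\tau,t}).
\]
Equation (3.6) gives
\[
\partial_\tau E_p(g;\partial_tg)-\partial_tE_p(g;\partial_\tau g)=d\,j_p(g;\partial_tg,\partial_\tau g).\tag{5.5}
\]
Integrate this over $M$ and over $t$. The second term on the left gives zero, because $\partial_\tau g$ vanishes at $t=0$ and $t=1$. The right-hand side gives zero by (F1) and Lemma 2. Hence $W(0)=W(1)$.

The path with $\tau=1$ is constant near $\sing$. Its contribution to (5.1) is therefore an integral over $\reg$, where (3.18) holds, and both forms on the right of (3.18) have compact support in $\reg$. The exact term integrates to zero, and so
\[
W(1)=\int_{\reg}Q_p(g_0,g_0)=0 .
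\]
This proves (i).

By (i), we may compute $B_p$ at a varied metric by appending the variation to a path that ends at $g$. Thus $\delta B_p=-\int_{\rb}\beta_p(g;\delta g)$. Together with (3.4) and (F1), this gives (5.3). Two functionals satisfying (5.3) have a difference which is constant along every Dirichlet path. If $M$ is open, all variations with compact support in $M$ belong to $\cA$, which gives the last assertion of (ii).

For (iii), take a path $g_t$ from $g_0$ to $g$, choose $\varphi$ as above, and put $k=g-g_0$. We join $g_0$ to $g$ in two steps, first by $g_0+t\varphi k$ and then by $g_t+\varphi(g-g_t)$. Both are Dirichlet paths by (5.4). The second starts at $g_0+\varphi k$ and is constant near $\sing$. Applying (3.18) to it, we obtain
\[
B_p[g]=-\int_0^1dt\int_{\rb}\beta_p(g_0+t\varphi k;\varphi k)+\int_{\reg}Q_p(g,g_0+\varphi k).\tag{5.6}
\]
This holds for every such cutoff $\varphi$ supported close enough to $\sing$. The right-hand side contains only the second jets of $g$ and $g_0$ on $\Sigma$. $\square$

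\medskip
Often no cutoff is needed, because the segment $g_0+t(g-g_0)$ is itself a Dirichlet path. This is always so in Riemannian signature. In Lorentzian signature it is so whenever $g$ and $g_0$ share a timelike vector field and a spacelike hyperplane field. Then $B_p$ is the integral over $\rb$ of a single algebraic expression in the jets, integrated over $t$, with no separate corner terms.

We now evaluate $B_p$, $p\geq1$, for a piecewise smooth boundary. Let $\partial M$ be a finite union of faces, which are compact smooth hypersurfaces with corners and meet only along their boundaries. Apart from a set of codimension three in $N$, let these boundaries consist of joints, at each of which exactly two faces meet transversally. Faces and joints may have any causal type, and the type may change from point to point.

Integrate (3.18) over each face and apply Stokes' theorem. This leaves the integral of $Q_p$ over the faces, and the integral of $p[\tilde n\tilde w\,\Omega^{p-1}g^{(D-2p)}]$ over their boundaries and over $t$.

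Near a joint $\mathcal J$ between faces $F_1$ and $F_2$, choose coordinates such that $x^i=0$ on $F_i$, and let $x^A$ denote the remaining coordinates. On $\mathcal J$ the quadratic form $\dot g$ has the two factors $dx^1$ and $dx^2$. Therefore
\[
\dot g=\dot\lambda\,(dx^1\otimes dx^2+dx^2\otimes dx^1),\qquad\lambda=g_{12}.
\]
It follows that $\tilde n\tilde w$ equals $\dot\lambda\,\widetilde{dx}{}^1\widetilde{dx}{}^2$ on $F_1$, and its negative on $F_2$. The two faces induce opposite orientations on $\mathcal J$, so their contributions add.

The factor $\widetilde{dx}{}^1\widetilde{dx}{}^2$ leaves only the restrictions $q$ and $\check\Omega$ of $g$ and $\Omega$ to $T\mathcal J$. The metric $q$ is fixed. The Christoffel symbols of the first kind $\Gamma_{\mu,AB}$ are also fixed, since each is determined by the metric induced on one of the two faces. Put $\Gamma_\mu=\Gamma_{\mu,AB}\,dx^A\otimes dx^B$, and let $g(\lambda)$ be the matrix $g_0$ with its entries $g_{12}=g_{21}$ replaced by $\lambda$. In the coordinate formula for $R_{ABCD}$ the second derivatives are those of $q$ along $\mathcal J$, so
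\[
\check\Omega(\lambda)=\check\Omega_0-\big(g^{\mu\nu}(\lambda)-g_0^{\mu\nu}\big)\Gamma_\mu\Gamma_\nu .\tag{5.7}
\]
The joint integrand is thus $\dot\lambda$ times a function of $\lambda$ alone. We conclude that
\[
B_p[g]=\sum_{\text{faces}}\int_FQ_p(g,g_0)+\sum_{\text{joints}}\int_{\mathcal J}J_p,\tag{5.8}
\]
\[
J_p=2p\int_{(g_0)_{12}}^{g_{12}}d\lambda\;\big[\widetilde{dx}{}^1\widetilde{dx}{}^2\,\check\Omega(\lambda)^{p-1}q^{(D-2p)}\big]_{g(\lambda)} ,\tag{5.9}
\]
where $\mathcal J$ is oriented as part of $\partial F_1$. The bracket contributes the factor $|\det g(\lambda)|^{-1/2}$. It is regular, because the interval of integration is traversed by the path $g_t$.

Corners of codimension three or more do not appear in (5.8), at any order $p$. The reason is that a nonzero quadratic form has at most two linear factors. Where three faces with distinct tangent planes meet, the Dirichlet data already fix the whole metric.

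For $p=1$ the integrand of (5.9) is proportional to $\det q/\sqrt{|\det g(\lambda)|}$. In Riemannian signature $J_1$ is twice the area element times the change of the exterior angle, in agreement with [6]. On a joint with degenerate $q$ it vanishes. This is no longer so at higher order. Let $\ell$ be the null direction of such a joint in Lorentzian signature, and let the orthonormal vectors $e_a$ complete it to a basis of $T\mathcal J$. For $p=2$ the integrand of (5.9) is a nonzero multiple of $\sum_aR(\ell,e_a,\ell,e_a)$, which need not vanish.

Example (c) shows what becomes of the joint terms on a rough boundary. Multiply the metric of the Minkowski plane, $-dx^+\otimes dx^--dx^-\otimes dx^+$, by $e^{2t\psi(x^+,x^-)}$, and give the torus unit volume. This is a Dirichlet path. Along it $E_1=0$, because the Einstein tensor has no components in the plane. Hence $\bar I_1=0$, and
\[
B_1=-4\int\partial_+\partial_-\psi\;dx^+dx^-=2\oint\big(\partial_+\psi\,dx^+-\partial_-\psi\,dx^-\big).\tag{5.10}
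\]
The line integral runs counterclockwise around the plane region in (2.2). For a staircase with finitely many steps it collapses to a sum of terms $\pm4\psi$ over the corners. For the singular function $f$ there is no such sum, but the line integral remains.

Finally, the induced metric may also be varied. Let a Dirichlet path depend smoothly on a further parameter, with derivative $\delta$, so that $\delta g_t-\delta g_0\in\cA$. Equation (5.5) and Lemma 2 give
\begin{multline*}
\delta\Big(\bar I_p[g]-\int_ML_p(g_0)\Big)=\int_M\big\{E_p(g;\delta g)-E_p(g_0;\delta g_0)\big\}\\
+\int_0^1dt\int_{\rb}j_p(g_t;\dot g_t,\delta g_0).\tag{5.11}
\end{multline*}
By Lemma 2, the last term does not change when an element of $\cA$ is added to $\delta g_0$. It is therefore a finite linear functional of $\delta h$ alone. It defines the reference-subtracted boundary stress tensor on any boundary of finite perimeter.

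\section{Discussion}

We have shown that the Lovelock action has a Dirichlet variational principle on every relatively compact region of finite perimeter. Only the induced metric is held fixed, and it may be degenerate or change signature on an arbitrary set. No normalization of the normal, parametrization of null generators or condition on angles is imposed on the variations. On a smooth non-null boundary the term reduces, by (3.21), to that of [3--5] up to a constant. On a piecewise smooth boundary it is given by (5.8), which includes degenerate joints and corners of every codimension. For $D=2p$ one has $E_p=0$, and the theorem becomes a relative Gauss-Bonnet-Chern formula, $\int_M\{L_p(g)-L_p(g_0)\}=-B_p[g]$.

Two limits of the result should be kept in mind. First, the action is normalized by a reference metric in each Dirichlet class. Another reference in the same class changes it only by a constant, and examples (a) and (b) show that the usual unsubtracted integral does not exist in this generality. Second, the theorem concerns the variational principle. It makes no claim about existence or uniqueness of solutions with prescribed boundary metric.

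\begin{center}
\textbf{\Large References}
\end{center}

\noindent
[1] D. Lovelock, J. Math. Phys. 12, 498 (1971).\\{}
[2] J. W. York, Phys. Rev. Lett. 28, 1082 (1972); G. W. Gibbons and S. W. Hawking, Phys. Rev. D 15, 2752 (1977).\\{}
[3] R. C. Myers, Phys. Rev. D 36, 392 (1987); C. Teitelboim and J. Zanelli, Class. Quantum Grav. 4, L125 (1987).\\{}
[4] F. M\"uller-Hoissen, Nucl. Phys. B 337, 709 (1990).\\{}
[5] T. Verwimp, \emph{Boundary terms in Lovelock gravity from dimensionally continued Chern-Simons forms}, arXiv version of August 2021.\\{}
[6] G. Hayward, Phys. Rev. D 47, 3275 (1993).\\{}
[7] K. Parattu, S. Chakraborty, B. R. Majhi, and T. Padmanabhan, arXiv:1501.01053; L. Lehner, R. C. Myers, E. Poisson, and R. D. Sorkin, arXiv:1609.00207; I. Jubb, J. Samuel, R. D. Sorkin, and S. Surya, arXiv:1612.00149.\\{}
[8] K. Parattu, S. Chakraborty, and T. Padmanabhan, arXiv:1602.07546; B. Racsk\'o, arXiv:2203.03049.\\{}
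[9] E. Gravanis and S. Willison, arXiv:hep-th/0306220 and arXiv:gr-qc/0401062.\\{}
[10] P. A. Cano, arXiv:1803.00172.\\{}
[11] S. Chakraborty and K. Parattu, arXiv:1806.08823.\\{}
[12] P. Bueno, P. A. Cano, R. A. Hennigar, \'A. J. Murcia, and A. Vicente-Cano, arXiv:2610.18977.\\{}
[13] A. Bernig, Ann. Global Anal. Geom. 24, 67 (2003).\\{}
[14] A. Bernig, D. Faifman, and G. Solanes, arXiv:1910.09635.\\{}
[15] S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Proposition 6.3.1.\\{}
[16] G. A. Burnett and R. M. Wald, Proc. R. Soc. London A 430, 57 (1990); R. M. Wald and A. Zoupas, Phys. Rev. D 61, 084027 (2000); D. Harlow and J.-Q. Wu, J. High Energy Phys. 10 (2020) 146.\\{}
[17] L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems} (Oxford University Press, 2000), Chaps. 2 and 3.\\{}
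[18] R. S. Kulkarni, Math. Ann. 199, 175 (1972); M.-L. Labbi, Calc. Var. Partial Differential Equations 32, 175 (2008).\\{}
[19] M. Mars and J. M. M. Senovilla, Class. Quantum Grav. 10, 1865 (1993); M. Mars, J. M. M. Senovilla, and R. Vera, Phys. Rev. D 76, 044029 (2007).\\{}
[20] N. Deruelle, N. Merino, and R. Olea, arXiv:1709.06478 and arXiv:1803.04741.

\end{document}
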